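\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[The isoperimetric problem for polyhedra]{The isoperimetric problem for polyhedra -- heptahedra and prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that among all convex polyhedra with at most seven faces and a given volume the least surface area is attained only by the regular pentagonal prism circumscribed about a sphere.
This settles the smallest open case of the isoperimetric problem for polyhedra and confirms, for seven faces, a conjecture made by Goldberg in 1935.
The proof writes the area of a circumscribed polyhedron as a sum over the triangles of its Gauss image and rests on a sharp inequality for a single spherical triangle.
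We also answer Steiner's question about prisms for every number of sides: the circumscribed regular $k$-gonal prism is the best polyhedron of its combinatorial type if and only if $k \le 5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $P \subset \mathbb{R}^3$ be a convex polyhedron with surface area $S$ and volume $V$.
Its \emph{isoperimetric quotient} $S^3/V^2$ is invariant under similarities.
A polyhedron is called the \emph{best} in a given class if it minimizes this quotient.
The isoperimetric problem for polyhedra asks for the best polyhedron with at most $n$ faces.

The problem goes back to Lhuilier, who showed in 1782 that the best tetrahedron is the regular one; see \cite{FejesToth1950} for the history.
By a theorem of Lindel\"of \cite{Lindelof1870} and Minkowski \cite{Minkowski1897}, a best polyhedron with at most $n$ faces is circumscribed about a sphere.
Denote by $\Pi_k$ the right prism over a regular $k$-gon that is circumscribed about the unit sphere.
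The best polyhedron with five faces is $\Pi_3$, see \cite{Sucksdorff1857}.
The main general result is the following inequality, found by Goldberg and given a complete proof by Fejes T\'oth.

\begin{theorem}[\cite{Goldberg1935, FejesToth1948}]
\label{thm:Goldberg}
For every convex polyhedron with $n$ faces one has
\[
\frac{S^3}{V^2} \ge 54(n-2) \tan\omega_n \, (4\sin^2\omega_n - 1), \quad \omega_n = \frac{\pi n}{6(n-2)}.
\]
Equality holds only for the regular tetrahedron, the cube, and the regular dodecahedron.
\end{theorem}

This solves the problem for $n = 6$ and $n = 12$.
To our knowledge, $n = 4, 5, 6, 12$ have remained the only values for which the best polyhedron is known.
Goldberg \cite{Goldberg1935} proposed candidates for further values of $n$, and many more were found by numerical optimization \cite{Schoen1986, Lengyel2017}.
For $n = 7$ his candidate is the prism $\Pi_5$.
Its quotient is about $196.17$, whereas Theorem \ref{thm:Goldberg} gives a lower bound of about $192.29$.
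Our main result closes this gap.

\begin{theorem}
\label{thm:Hepta}
For every convex polyhedron with at most seven faces one has
\[
\frac{S^3}{V^2} \ge 270 \tan\frac{\pi}5.
\]
Equality holds if and only if the polyhedron is similar to $\Pi_5$.
\end{theorem}

One can also fix the combinatorial type instead of the number of faces.
Steiner \cite{Steiner1842} conjectured that the Platonic solids and the prisms $\Pi_k$ are the best polyhedra of their types.
For prisms with many sides this was disproved by Steinitz \cite{Steinitz1927}.
With the help of Theorem \ref{thm:Hepta} we determine the exact range in which the conjecture about prisms holds.

\begin{theorem}
\label{thm:Prisms}
The prism $\Pi_k$ is the best convex polyhedron of its combinatorial type if and only if $k \le 5$.
\end{theorem}

Let us describe the proof of Theorem \ref{thm:Hepta}.
The points where a circumscribed polyhedron touches the sphere are the vertices of a spherical Delaunay triangulation.
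The edge lengths and the face areas of the polyhedron can be expressed through the combinations $(\beta + \gamma - \alpha)/2$ of the angles of the triangles.
In this form they appear in the work of Izmestiev and Lam \cite[Lemma 2.2]{IzmestievLam}, where they give the weights of the discrete spherical Laplacian.
The condition that the triangles close up around a vertex is linear in these variables.
After subtracting suitable multiples of the closing conditions one can therefore estimate the area piece by piece.

Goldberg and Fejes T\'oth estimate pieces that lie within a single face.
This cannot be sharp for $\Pi_5$, whose lateral faces are not squares.
We treat the three edges at a vertex together and obtain an inequality that becomes an equality at the vertices of $\Pi_5$.
Heptahedra of other combinatorial types are excluded by a separate argument, based on the fact that the edges leaving a triangular face stay far from the sphere.
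No computer search is involved.
Apart from arithmetic, the numerical input consists of eleven values of one elementary function, all listed in Section \ref{sec:EdgeEstimate}.

For the isoperimetric problem with a given number of vertices see \cite{Akiyama2021}, and for inscribed polyhedra of maximal volume see \cite{BermanHanes1970, Hoehner2026}.

The article is organized as follows.
Section \ref{sec:Circ} contains the reduction to circumscribed polyhedra, the formulas for their area, and an estimate for a single edge.
In Section \ref{sec:Triangles} triangular faces are ruled out.
The inequality for a single vertex is proved in Section \ref{sec:Corner}, and Theorem \ref{thm:Hepta} in Section \ref{sec:Sum}.
Section \ref{sec:Prisms} deals with Theorem \ref{thm:Prisms}.

\section{Circumscribed polyhedra}
\label{sec:Circ}

\subsection{Reduction to the circumscribed case}
By a \emph{circumscribed polyhedron} we mean a bounded set of the form
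\begin{equation}
\label{eqn:Circ}
\{x \in \mathbb{R}^3 \mid \langle x, p_i \rangle \le 1,\ i = 1, \ldots, n\}
\end{equation}
with distinct unit vectors $p_i$.
It has $n$ faces $F_i$, the point $p_i$ lies in the relative interior of $F_i$, and $S = 3V$.
Thus its isoperimetric quotient is $9S$.
Throughout Sections \ref{sec:Circ} and \ref{sec:Hepta} put $\tau = \tan\frac{\pi}5$, so that
\[
\tau^2 = 5 - 2\sqrt5 = 0.527864\ldots, \quad S(\Pi_5) = 30\tau = 21.79627\ldots
\]
The next lemma is due to Lindel\"of and Minkowski, and we recall its short proof.

\begin{lemma}
\label{lem:Reduction}
Let $P$ be a convex polyhedron, and let $P_0$ be the circumscribed polyhedron with the same outward normals.
Then $S(P)^3/V(P)^2 \ge 9S(P_0)$, with equality only if $P$ is homothetic to $P_0$.

Among the circumscribed polyhedra with at most seven faces there is one of least area.
Every such polyhedron has exactly seven faces, and $p_i$ is the centroid of $F_i$ for all $i$.
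\end{lemma}
\begin{proof}
The area of $P$ is three times the mixed volume $V(P, P, P_0)$.
Minkowski's inequality \cite[Theorem 7.2.1]{Schneider2014} says that $V(P,P,P_0)^3 \ge V(P)^2 V(P_0)$, with equality only for homothetic bodies.
This is the first statement.

Convex bodies of bounded volume that contain the unit ball lie in a fixed ball.
Hence a minimizer is obtained by passing to a limit of the normals in a minimizing sequence.
Cutting off a vertex by a tangent plane decreases the volume, so a minimizer has seven faces.
Finally, if $p_i$ moves with a velocity $\xi \perp p_i$, then
\begin{equation}
\label{eqn:FirstVar}
\dot V = -\int_{F_i} \langle \xi, x - p_i \rangle \, dx,
\end{equation}
and this vanishes for all $\xi$ only if $p_i$ is the centroid of $F_i$.
\end{proof}

\subsection{Area as an integral over the edges}
\label{sec:Area}
Let $P$ be the polyhedron \eqref{eqn:Circ}.
The Gauss images of its vertices are convex spherical polygons that tile $\mathbb{S}^2$.
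Subdividing them by diagonals one obtains a triangulation $T$ with the vertices $p_i$, with $3n-6$ edges and $2n-4$ triangles.
A triangle $ijk$ of $T$ determines a trihedral cone that contains $P$ and is bounded by the planes of $F_i, F_j, F_k$.
We call this cone a \emph{corner} of $P$; its apex is a vertex of $P$.
An edge $ij$ of $T$ determines the segment between the apices of two corners.
All these segments will be called \emph{edges} of $P$, although those coming from diagonals degenerate to points.
Their union is denoted by $G$.

For $x \in \partial P$ put
\[
w(x) = \|x\|, \quad r(x) = \sqrt{\|x\|^2 - 1},
\]
so that $r(x) = \|x - p_i\|$ for $x \in F_i$.
Consider the line in which the planes of $F_i$ and $F_j$ meet.
The reflection that exchanges $p_i$ and $p_j$ fixes this line pointwise.
Therefore the perpendiculars from $p_i$ and $p_j$ to the line have a common \emph{foot} and a common length $h$.
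Parametrize the line by the oriented angle $\psi \in (-\frac\pi2, \frac\pi2)$ at $p_i$, or equivalently at $p_j$, measured from the perpendicular.
Then $r = h/\cos\psi$ along the line, and $d\psi$ defines a measure on $G$.

Take a corner with apex $v$ and one of its three rays, lying in the planes of $F_i$ and $F_j$, say.
Denote by $\frac\pi2 - \phi$ the angle between the ray and the segment $vp_i$.
Then $|\phi| < \frac\pi2$ and $h = r(v)\cos\phi$, and $\phi$ is positive if and only if the foot lies in the interior of the ray.
The rays at the two ends of an edge have opposite directions.
Thus, if $\phi$ and $\phi'$ are their angles, the edge is given by
\begin{equation}
\label{eqn:EdgeRange}
-\phi \le \psi \le \phi'.
\end{equation}
In particular, if $\phi \le 0$, then the minimum of $r$ over the edge is attained at $v$.

By differentiating with respect to $\phi$ one checks that
\begin{equation}
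\label{eqn:HalfEdge}
\int_0^\phi r^2 \, d\psi = h^2 \tan\phi, \quad
\int_0^\phi \frac{d\psi}{w} = \arcsin\frac{\sin\phi}{\sqrt{1+h^2}} = \arctan\frac{\tan\phi}{w(v)} =: \theta.
\end{equation}

\begin{lemma}
\label{lem:Formulas}
The angles $\phi_1, \phi_2, \phi_3$ and $\theta_1, \theta_2, \theta_3$ of a corner with apex $v$ satisfy
\begin{equation}
\label{eqn:ThetaSum}
\theta_1 + \theta_2 + \theta_3 = \frac\pi2.
\end{equation}
Equivalently, with $r = r(v)$ and $\alpha = \phi_1 + \phi_2$,
\begin{equation}
\label{eqn:Corner}
h_1h_2 = r^2 \cos\phi_1 \cos\phi_2 = \sin\alpha \tan\phi_3 - \cos\alpha.
\end{equation}
Besides, one has
\begin{equation}
\label{eqn:Integrals}
\int_G r^2 \, d\psi = S, \quad \int_G d\psi = n\pi, \quad \int_G \frac{d\psi}{w} = (n-2)\pi.
\end{equation}
\end{lemma}
\begin{proof}
The side of the corner between the first two rays has the angle $\pi - \phi_1 - \phi_2$.
Hence the angles of the corresponding spherical triangle are $\phi_1 + \phi_2$, $\phi_2 + \phi_3$, $\phi_3 + \phi_1$.
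This triangle has the circumcenter $v/\|v\|$, and its circumradius $R$ satisfies $\cos R = 1/w(v)$.
The circumcenter spans an isosceles triangle with each of the sides.
The oriented base angles of these triangles have the same pairwise sums as the $\phi_a$, and therefore they are equal to the $\phi_a$; compare \cite[Lemmas 2.1 and 2.2]{IzmestievLam}.
In a right spherical triangle the cosine of the hypotenuse is the product of the cotangents of the adjacent angles.
It follows that the sides cut the circumcircle into arcs of angular sizes $\pi - 2\theta_a$, which proves \eqref{eqn:ThetaSum}.

For angles $\theta_a \in (-\frac\pi2, \frac\pi2)$ with nonnegative pairwise sums, equation \eqref{eqn:ThetaSum} is equivalent to $\cos(\theta_1 + \theta_2 + \theta_3) = 0$, that is to
\[
\tan\phi_1\tan\phi_2 + \tan\phi_2\tan\phi_3 + \tan\phi_3\tan\phi_1 = 1 + r^2.
\]
Multiplication by $\cos\phi_1\cos\phi_2$ turns this into \eqref{eqn:Corner}.

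The area of $F_i$ is $\frac12 \int_{\partial F_i} r^2 \, d\psi$, the measure of $\partial F_i$ is $2\pi$, and every edge belongs to two faces.
This gives the first two formulas in \eqref{eqn:Integrals}.
The third one is the sum of the equations \eqref{eqn:ThetaSum} over the $2n-4$ corners.
\end{proof}

For a parameter $\mu > 1$ define
\[
f(r) = r^2 + \frac{2\mu}{\sqrt{1+r^2}}.
\]
This is a convex function of $r^2$.
It decreases from $f(0) = 2\mu$ to its minimum $3\mu^{2/3} - 1$, attained at $\sqrt{1+r^2} = \mu^{1/3}$, and increases afterwards.
For $n = 7$ Lemma \ref{lem:Formulas} yields
\begin{equation}
\label{eqn:AreaF}
S = \int_G f \, d\psi - 10\pi\mu, \quad \int_G d\psi = 7\pi.
\end{equation}

\subsection{An estimate for a single edge}
\label{sec:EdgeEstimate}
By a \emph{half-edge} we mean an interval $0 \le \psi_1 \le \psi \le \psi_2 < \frac\pi2$ equipped with the function $r = h/\cos\psi$ for some $h > 0$.
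Every edge is split by its point nearest to the foot into two half-edges, possibly degenerate ones.

Choose a number $u$ with $\mu^{1/3} < u < \mu$ and put
\[
\rho = \sqrt{u^2-1}, \quad \nu = f(\rho) = u^2 - 1 + \frac{2\mu}{u}, \quad h_* = \sqrt{\frac{\mu}{u} - 1} < \rho.
\]
For $0 < h \le \rho$ define
\begin{equation}
\label{eqn:N}
N(h) = h^2 y + 2\mu \arctan\frac{y}{u} - \nu \arctan y, \quad \text{where } y = \sqrt{\frac{\rho^2}{h^2} - 1},
\end{equation}
and set $N(h) = 0$ for $h \ge \rho$.
Finally, put $\Lambda = N(h_*)$.

\begin{lemma}
\label{lem:Edge}
For every half-edge $e$ one has
\[
\int_e (f - \nu) \, d\psi \ge \Lambda.
\]
If $r \ge d$ on $e$ for some $d \ge h_*$, then $\Lambda$ can be replaced by $N(d)$.
For an edge the same holds with $2\Lambda$ and $2N(d)$, respectively.
\end{lemma}
\begin{proof}
By \eqref{eqn:HalfEdge}, for $h \le \rho$ the number $N(h)$ is the integral of $f(h/\cos\psi) - \nu$ over $0 \le \psi \le \arccos(h/\rho)$.
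The integrand vanishes at the upper limit, so that differentiation of \eqref{eqn:HalfEdge} at fixed $\phi$ gives
\[
\frac{dN}{d(h^2)} = y \left( 1 - \frac{\mu}{u(1+h^2)} \right).
\]
Thus $N$ decreases on $(0, h_*]$ and is non-decreasing on $[h_*, \infty)$.

The set where $f \le \nu$ is an interval $[\rho_-, \rho]$.
Let $d'$ be the larger of the numbers $\rho_-$ and $\min_e r$; then $d' \ge h$.
If $d' \ge \rho$, then the integral over $e$ is at least $0 = N(d')$.
Otherwise use $r$ as the variable of integration.
The density $d\psi/dr = h/(r\sqrt{r^2-h^2})$ increases with $h$, hence
\[
\int_e (f-\nu) \, d\psi \ge \int_{d'}^\rho \frac{(f-\nu)\, h \, dr}{r\sqrt{r^2-h^2}} \ge \int_{d'}^\rho \frac{(f-\nu)\, d' \, dr}{r\sqrt{r^2-d'^2}} = N(d').
\]
All statements now follow from the monotonicity properties of $N$.
\end{proof}

\begin{remark}
The first inequality of Lemma \ref{lem:Edge} is a linearized form of the convexity argument in \cite{Goldberg1935, FejesToth1948}.
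Applied to all edges with the same optimally chosen $\mu$ and $u$, it gives the bound of Theorem \ref{thm:Goldberg}.
\end{remark}

The following values of the parameters will be used.
We write $\nu_j$ and $\Lambda_j$ for the entries of the $j$-th row; the decimals shown differ from them by less than $10^{-5}$.
\[
\begin{array}{c|llll}
j & \mu & u & \nu & \Lambda\\
\hline
1 & 2.72 & 1.6767 & 5.05579 & -0.16447\\
2 & 2.72 & 1.9235 & 5.52803 & -0.67294\\
3 & 2.8 & 1.56 & 5.02334 & -0.03799\\
4 & 2.8 & 1.6 & 5.06 & -0.06622\\
5 & 2.8 & 1.626 & 5.08791 & -0.08928\\
6 & 2.8 & 1.66 & 5.12909 & -0.12518\\
7 & 2.8 & 1.8 & 5.35111 & -0.34322\\
8 & 2.8 & 1.89 & 5.53506 & -0.54349\\
9 & 2.4 & 1.66 & 4.64717 & -0.23448
\end{array}
\]
In the fourth row one has $h_*^2 = 0.75$ and $\rho^2 = 1.56$, and with the same precision
\begin{equation}
\label{eqn:NValues}
N(\sqrt{1.1}) \approx -0.04233, \quad N(\sqrt{1.39}) \approx -0.01113.
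\end{equation}

\section{The best heptahedron}
\label{sec:Hepta}

There are five triangulations of the sphere with seven vertices, see \cite{BowenFisk1967}.
One is the pentagonal bipyramid.
Another one is the octahedron with one face subdivided by a vertex of degree $3$.
The remaining three have the degree sequences
\[
(3,3,4,4,5,5,6), \quad (3,3,4,4,4,6,6), \quad (3,3,3,5,5,5,6),
\]
and each of them contains two non-adjacent vertices of degree $3$.

\subsection{Triangular faces}
\label{sec:Triangles}
In this section $\mu = 2.8$, so that $f > 4.959$ everywhere.
A vertex of degree $3$ in $T$ corresponds to a triangular face $\Delta$ of $P$.
Denote by $A$ its area and put
\[
U = \int_{\partial\Delta} f \, d\psi.
\]

\begin{lemma}
\label{lem:Triangle}
One has $U > 31.562$ and $2A \ge 194.544 - 6U$.
If $U < 31.644$, then $A < 1.56\pi$, and every exterior angle $\alpha$ of $\Delta$ satisfies
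\begin{equation}
\label{eqn:AngleBound}
\alpha \ge \frac{32.353 - U}{0.406}.
\end{equation}
\end{lemma}
\begin{proof}
The boundary of $\Delta$ consists of six half-edges of total measure $2\pi$.
Put $\Theta = \int_{\partial\Delta} d\psi/w$.
Lemma \ref{lem:Edge} gives
\begin{align*}
U = 2A + 5.6\,\Theta &\ge 2\pi\nu_7 + 6\Lambda_7 > 31.562,\\
2A + 4.8\,\Theta &\ge 2\pi\nu_9 + 6\Lambda_9 > 27.792.
\end{align*}
Hence $2A = 7(2A + 4.8\,\Theta) - 6U \ge 194.544 - 6U$.

Now let $U < 31.644$.
The mean value of $r^2$ over $\partial\Delta$ is $A/\pi$.
By Jensen's inequality
\[
f\big(\sqrt{A/\pi}\big) \le \frac{U}{2\pi} < 5.06 = f(\sqrt{1.56}),
\]
which implies $A < 1.56\pi$.

Let $\tilde\alpha$ be the total measure of the two half-edges at a vertex of $\Delta$.
Use the sixth row of the table for these two half-edges and the eighth row for the other four:
\[
U \ge \nu_6 \tilde\alpha + 2\Lambda_6 + \nu_8(2\pi - \tilde\alpha) + 4\Lambda_8 \ge 32.353 - 0.406\,\tilde\alpha.
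\]
In particular $\tilde\alpha > 1.74 > \frac\pi2$ at every vertex.
As a half-edge has measure less than $\frac\pi2$, none of the six half-edges is degenerate.
Thus the feet lie on the sides of $\Delta$, and $\tilde\alpha$ is the exterior angle.
\end{proof}

Each of the three corners at $\Delta$ has one edge that is not a side of $\Delta$.
We call these three edges the \emph{legs} of $\Delta$.

\begin{lemma}
\label{lem:Legs}
Assume that $\Delta$ touches the sphere at its centroid.
Put $B = 2A/9$, and assume that all exterior angles of $\Delta$ are at least $\frac\pi2 + c$, where $0 < c < B$.
Then on the three legs, taken in a suitable order, $r^2$ is bounded from below by
\[
2\big(c + \sqrt{1+c^2}\big)\kappa, \quad 3\kappa, \quad 2\sqrt3\,\kappa, \quad \text{where } \kappa = \frac{B}{1 + (B-c)^2}.
\]
\end{lemma}
\begin{proof}
Consider the corner at a vertex $v$ of $\Delta$, and let $\phi_3$ be the angle that belongs to the leg.
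Then $\alpha = \phi_1 + \phi_2$ is the exterior angle of $\Delta$ at $v$, and $-\cot\alpha \ge \tan c \ge c$.
If $b_1, b_2$ are the lengths of the sides at $v$, then $b_1b_2\sin\alpha = 2A$, and the distances from the centroid to these sides are $h_a = 2A/(3b_a)$.
Hence $h_1h_2 = B\sin\alpha$, and \eqref{eqn:Corner} implies
\[
\tan\phi_3 = B + \cot\alpha \le B - c.
\]
On the leg one has $r \ge r(v)$ if $\phi_3 \le 0$, and $r \ge r(v)\cos\phi_3$ otherwise.
In both cases
\[
r^2 \ge \frac{r(v)^2}{1 + (B-c)^2} \quad \text{on the leg}.
\]

It remains to estimate the distances $r_1 \le r_2 \le r_3$ from the centroid to the vertices.
Due to $\cos\phi_1\cos\phi_2 \le \cos^2\frac\alpha2$, equation \eqref{eqn:Corner} gives
\[
r_1^2 \ge 2B\tan\frac\alpha2 = 2B\big(-\cot\alpha + \sqrt{1+\cot^2\alpha}\big) \ge 2B\big(c + \sqrt{1+c^2}\big).
\]
The centroid and the first two vertices span a triangle of area $A/3$, so that $r_2^2 \ge r_1r_2 \ge 2A/3 = 3B$.
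Finally, $\Delta$ lies in a disk of radius $r_3$, so that $A \le \frac{3\sqrt3}{4} r_3^2$, that is $r_3^2 \ge 2\sqrt3 B$.
\end{proof}

\begin{proposition}
\label{prop:NoTriangles}
Let $P$ be a circumscribed heptahedron of least area.
Then $T$ is the pentagonal bipyramid.
\end{proposition}
\begin{proof}
Comparison with $\Pi_5$ shows that $S < 21.7963$.
If $T$ has two non-adjacent vertices of degree $3$, then by \eqref{eqn:AreaF} and Lemma \ref{lem:Triangle}
\[
S > 2 \cdot 31.562 + 3\pi \cdot 4.959 - 28\pi > 21.89,
\]
which is impossible.

Assume that $T$ is the octahedron with a subdivided face.
Then $P$ has a triangular face $\Delta$, three faces adjacent to $\Delta$, and three further faces.
Besides the sides and the legs of $\Delta$, there are six edges between the two triples of faces and three edges within the second triple.
Let $L$, $M$, $M'$ be the total measures of the legs, of the six edges, and of the three edges.
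Summation over the boundaries of the faces in each triple gives $2\pi + 2L + M = 6\pi$ and $M + 2M' = 6\pi$, that is
\[
M = 4\pi - 2L, \quad M' = \pi + L.
\]
Use the third row of the table for the six edges and the fifth row for the three edges.
Since $2\nu_3 - \nu_5 < 4.959$, one obtains
\begin{align*}
S &\ge U + 4.959\,L + \nu_3 M + 12\Lambda_3 + \nu_5 M' + 6\Lambda_5 - 28\pi\\
&\ge U + (4\nu_3 + \nu_5 - 28)\pi + 12\Lambda_3 + 6\Lambda_5 > U - 9.8475.
\end{align*}
Hence $U < 31.644$, and all of Lemma \ref{lem:Triangle} applies.
In particular, $B = 2A/9 < 1.1$.

Now estimate the area once more, using the fourth row for all nine edges.
Denote by $X$ the integral of $f - \nu_4$ over the legs.
Then
\begin{equation}
\label{eqn:SUX}
S \ge U + X + 5\pi\nu_4 + 18\Lambda_4 - 28\pi > U + X - 9.675.
\end{equation}
By Lemma \ref{lem:Reduction} the face $\Delta$ touches the sphere at its centroid, so that $X$ can be bounded by means of Lemmas \ref{lem:Legs} and \ref{lem:Edge}.
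Observe that $1/\kappa$ is a convex function of $B$.
Thus a lower bound for $\kappa$ on an interval of values of $B$ needs to be checked at the endpoints only.

First let $31.59 \le U < 31.644$.
Lemma \ref{lem:Triangle} gives $0.52 \le B \le 1.1$ and allows us to take $c = 0.175$.
Then $\kappa > 0.464$ and $2(c + \sqrt{1+c^2}) > 2.38$, so that on the three legs $r^2$ exceeds $1.1$, $1.39$, and $1.56$, respectively.
By \eqref{eqn:NValues} and \eqref{eqn:SUX}
\[
X \ge 2N(\sqrt{1.1}) + 2N(\sqrt{1.39}) > -0.107, \quad S > 31.59 - 0.107 - 9.675 = 21.808.
\]

Now let $31.562 < U < 31.59$.
Lemma \ref{lem:Triangle} gives $0.556 \le B \le 1.1$ and allows us to take $c = 0.3$.
Then $\kappa > 0.52$ and $2(c + \sqrt{1+c^2}) > 2.68$, so that $r^2 > 1.39$ on all three legs.
Therefore
\[
X \ge 6N(\sqrt{1.39}) > -0.067, \quad S > 31.562 - 0.067 - 9.675 = 21.82.
\]
Both cases contradict $S < 21.7963$.
\end{proof}

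\subsection{A sharp inequality for a single corner}
\label{sec:Corner}
From now on $\mu = 2.72$.
The following multipliers will be assigned to the base edges and to the lateral edges of a prism:
\[
\nu_b = 4 + 2\tau^2 = 5.05572\ldots, \quad \nu_l = 5 + \tau^2 = 5.52786\ldots
\]
As $\nu_b < \nu_1$ and $\nu_l < \nu_2$, Lemma \ref{lem:Edge} shows that for every half-edge $e$
\begin{equation}
\label{eqn:BaseLateral}
\int_e (f - \nu_b) \, d\psi \ge \Lambda_1, \quad \int_e (f - \nu_l) \, d\psi \ge \Lambda_2.
\end{equation}

Let $\phi_1, \phi_2, \phi_3 \in [0, \frac\pi2)$ and $r > 0$ satisfy \eqref{eqn:Corner}, and put $h_a = r\cos\phi_a$.
Denote
\begin{equation}
\label{eqn:Shares}
J_a = \int_0^{\phi_a} \left( f\Big(\frac{h_a}{\cos\psi}\Big) - \nu^{(a)} \right) d\psi, \quad \nu^{(1)} = \nu^{(2)} = \nu_b, \quad \nu^{(3)} = \nu_l.
\end{equation}
By \eqref{eqn:HalfEdge} and \eqref{eqn:ThetaSum} the sum $D = J_1 + J_2 + J_3$ is equal to
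\begin{equation}
\label{eqn:D}
D = r^2 \sum_{a=1}^3 \sin\phi_a\cos\phi_a + \mu\pi - \nu_b(\phi_1 + \phi_2) - \nu_l\phi_3.
\end{equation}
The corners of $\Pi_5$ have $(\phi_1, \phi_2, \phi_3) = (\frac\pi5, \frac\pi5, \frac{3\pi}{10})$, and there $D$ takes the value
\[
D_0 = 3\tau + \mu\pi - \frac{2\pi}5 \nu_b - \frac{3\pi}{10}\nu_l = -0.83834\ldots
\]
From the table one reads off
\begin{equation}
\label{eqn:Crude}
2\Lambda_1 > \Lambda_1 + \Lambda_2 > -0.8375 > D_0.
\end{equation}

\begin{lemma}
\label{lem:Isosceles}
If $\phi_1 = \phi_2$, then $D \ge D_0$, with equality only at $(\frac\pi5, \frac\pi5, \frac{3\pi}{10})$.
\end{lemma}
\begin{proof}
Write $\phi_1 = \phi_2 = \beta$ and $\phi_3 = \frac\pi2 - \beta + \delta$.
Equation \eqref{eqn:Corner} becomes
\[
r^2\cos^2\beta = \frac{\sin(\beta+\delta)}{\sin(\beta-\delta)}.
\]
The conditions $r > 0$ and $0 \le \phi_3 < \frac\pi2$ mean that $|\delta| < \beta$ and $\delta \ge \beta - \frac\pi2$.
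In terms of $t = \tan\beta$ and $x = \tan\delta$ this implies
\begin{equation}
\label{eqn:Range}
-\min\{t, 1/t\} \le x < t.
\end{equation}
Put $z = \sin\delta\cos\delta = x/(1+x^2)$.
Then
\begin{align*}
r^2 \sum_a \sin\phi_a\cos\phi_a &= 2t\,\frac{t+x}{t-x} + (1+t^2)\sin(\beta+\delta)\cos(\beta-\delta)\\
&= 3t + 4x + \frac{4x^2}{t-x} + (1+t^2)z.
\end{align*}
Due to $2\nu_b - \nu_l = 3(1+\tau^2)$, substitution into \eqref{eqn:D} gives
\[
D - D_0 = H(t) + \frac{4x^2}{t-x} + Kz + E(x),
\]
where $K = t^2 - \tau^2$ and
\begin{gather*}
H(t) = 3(t-\tau) - 3(1+\tau^2)\Big(\beta - \frac\pi5\Big) = 3\int_\tau^t \frac{s^2-\tau^2}{1+s^2} \, ds,\\
E(x) = 4x + (1+\tau^2)z - (5+\tau^2)\delta.
\end{gather*}

One has $E(0) = 0$ and
\[
0 \le E'(x) = x^2 \, \frac{2 - 2\tau^2 + 4x^2}{(1+x^2)^2} \le x^2 \, \frac{1+4x^2}{(1+x^2)^2} \le \frac43 x^2.
\]
Thus $E \ge 0$ for $x \ge 0$, and $E \ge -\frac49|x|^3$ for $x < 0$.
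In the latter case \eqref{eqn:Range} implies $|x|(t-x) \le 2$, so that $E \ge -x^2/(t-x)$.
In both cases
\begin{equation}
\label{eqn:DLower}
D - D_0 \ge H(t) + \frac{3x^2}{t-x} + Kz.
\end{equation}
If $Kz \ge 0$, then the right hand side is nonnegative and vanishes only for $t = \tau$, $x = 0$.
It remains to show that it is positive when $Kz < 0$.

Let $t < \tau$ and $x > 0$.
Then
\[
\frac{3x^2}{t-x} + Kz \ge \frac{3x^2}{t} - |K|x \ge -\frac{tK^2}{12} \ge -\frac{\tau^3}{3}(\tau-t)^2,
\]
while $H(t) \ge \frac32 \int_t^\tau \tau(\tau-s) \, ds = \frac{3\tau}4(\tau-t)^2$.
The sum is positive because $\tau < 1$.

Let $t > \tau$ and $x < 0$.
The integrand in $H$ is concave for $s^2 \ge \frac13$, hence
\[
H(t) \ge \frac{3K(t-\tau)}{2(1+t^2)}.
\]
Put $q = t + \frac15$.
The polynomial $2qx^2 + x + \frac15$ has negative discriminant, so that $t - x \le q(1+2x^2) \le q(1+x^2)^2$.
Therefore \eqref{eqn:DLower} implies
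\begin{equation}
\label{eqn:DLower2}
D - D_0 \ge \frac{3K(t-\tau)}{2(1+t^2)} - K|z| + \frac{3z^2}{q}.
\end{equation}
The sum of the last two terms is at least $-qK^2/12$.
For $t \le \frac53$ this suffices, since then $(t+\tau)(1+t^2)q < 17 < 18$.

For $t > \frac53$ use the bound $|z| \le t/(1+t^2)$, which follows from \eqref{eqn:Range}.
As $qK/6 > \frac12$, the right hand side of \eqref{eqn:DLower2} decreases in $|z|$ on $[0, \frac12]$.
Hence
\[
D - D_0 \ge \frac{K(t - 3\tau)}{2(1+t^2)} + \frac{3t^2}{q(1+t^2)^2}.
\]
This is positive for $t \ge 3\tau$.
For $\frac53 < t < 3\tau < 2.2$ its positivity amounts to $K(3\tau-t)\,q\,(1+t^2) < 6t^2$.
The latter follows from $K < t^2$, $1 + t^2 < 6$, and $(2.2-t)(t+0.2) \le \frac{224}{225}$.
\end{proof}

\begin{proposition}
\label{prop:Corner}
For all $\phi_1, \phi_2, \phi_3 \in [0, \frac\pi2)$ and $r > 0$ satisfying \eqref{eqn:Corner} one has $D \ge D_0$, with equality only at $(\frac\pi5, \frac\pi5, \frac{3\pi}{10})$.
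\end{proposition}
\begin{proof}
Vary $\phi_1$ and $\phi_2$ while keeping $\alpha = \phi_1 + \phi_2$ and $\phi_3$ fixed.
By \eqref{eqn:Corner} the product $m = r^2\cos\phi_1\cos\phi_2$ stays constant.
From
\[
\sin\phi_1\cos\phi_1 + \sin\phi_2\cos\phi_2 = \sin\alpha\,(2\cos\phi_1\cos\phi_2 - \cos\alpha)
\]
it follows that $D$ is an affine function of $r^2$:
\[
D = (\sin\phi_3\cos\phi_3 - \sin\alpha\cos\alpha)\, r^2 + 2m\sin\alpha + \mu\pi - \nu_b\alpha - \nu_l\phi_3.
\]
Besides, $r^2$ increases with $|\phi_1 - \phi_2|$.

If the coefficient of $r^2$ is nonnegative, then $D$ is not smaller than its value for $\phi_1 = \phi_2$, and Lemma \ref{lem:Isosceles} applies.
Equality requires $\alpha = \frac{2\pi}5$ and $\phi_3 = \frac{3\pi}{10}$.
For these values the coefficient is positive, so that equality also requires $\phi_1 = \phi_2$.

If the coefficient is negative, then $\alpha < \frac\pi2$, and $D$ is not smaller than its value for $\phi_1 = 0$, $\phi_2 = \alpha$.
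There $J_1 = 0$, so that $D \ge \Lambda_1 + \Lambda_2 > D_0$ by \eqref{eqn:BaseLateral} and \eqref{eqn:Crude}.
\end{proof}

\subsection{Summation over the corners}
\label{sec:Sum}
The corners of a polyhedron may have negative angles $\phi$, and then Proposition \ref{prop:Corner} does not apply.
In the next proof these corners are handled with the help of the strict inequality \eqref{eqn:Crude}.

\begin{proposition}
\label{prop:PrismType}
Let $P$ be a circumscribed heptahedron for which $T$ is the pentagonal bipyramid.
Then $S \ge 30\tau$, with equality only if $P$ is congruent to $\Pi_5$.
\end{proposition}
\begin{proof}
The two vertices of degree $5$ correspond to two faces, the bases.
There are ten base edges of total measure $4\pi$, and five lateral edges of total measure $3\pi$.
Each of the ten corners has two base edges, which we number $1$ and $2$, and one lateral edge, which we number $3$.
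Put $\nu_e = \nu_b$ or $\nu_e = \nu_l$ according to the type of the edge $e$.
Then \eqref{eqn:AreaF} can be rewritten as
\begin{equation}
\label{eqn:Sum}
S - 30\tau = \sum_e \int_e (f - \nu_e) \, d\psi - 10D_0.
\end{equation}

Let $\rho_e$ be the largest root of the equation $f(r) = \nu_e$.
Call the edge $e$ \emph{far} if $r \ge \rho_e$ on all of $e$.
Every edge will give a \emph{share} to each of its two corners.
The shares of a far edge are $0$.
For any other edge, the share given to a corner is the integral \eqref{eqn:Shares}, where now $\phi_a$ may be negative.
The two shares of an edge add up to at most $\int_e (f - \nu_e) \, d\psi$: for a far edge this integral is nonnegative, and for the other edges equality holds by \eqref{eqn:EdgeRange}.
In view of \eqref{eqn:Sum} it suffices to show that every corner receives at least $D_0$.
Fix a corner with apex $v$.

Consider its lateral edge $e$.
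If $e$ is not far and $\phi_3 < 0$, then $r(v) = \min_e r < \rho_e$.
Since $f(0) = 5.44 < \nu_l$, the function $f - \nu_l$ is negative on $[0, r(v)]$, so that the share is positive.
Together with \eqref{eqn:BaseLateral} this shows that the lateral share is always at least $\Lambda_2$, and that it is nonnegative if $e$ is far or $\phi_3 < 0$.

Now consider the base edges.
Assume that one of them, say the first one $e$, is not far and has $\phi_1 < 0$.
Then again $r(v) < \rho_e$, so that the second base edge is not far either.
From $\phi_1 + \phi_2 > 0$ one obtains $\phi_2 > |\phi_1|$ and $h_2 < h_1$.
Let $g_+$ and $g_-$ be the positive and the negative part of $f - \nu_b$ on $[0, \rho_e]$, so that $f - \nu_b = g_+ - g_-$.
The function $g_+$ is non-increasing, hence
\[
\int_0^{\phi_2} g_+\Big(\frac{h_2}{\cos\psi}\Big) d\psi \ge \int_0^{|\phi_1|} g_+\Big(\frac{h_1}{\cos\psi}\Big) d\psi.
\]
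It follows that the sum of the base shares is at least $-\int_0^{\phi_2} g_-(h_2/\cos\psi) \, d\psi$.
The support of $g_-$ is an interval, so this is the integral of $f - \nu_b$ over a half-edge, which is at least $\Lambda_1$.
If neither base edge satisfies our assumption, then each of them is far or has $\phi \ge 0$, and its share is $0$ or at least $\Lambda_1$, respectively.
Thus the base shares always add up to at least $2\Lambda_1$, and to at least $\Lambda_1$ if some base edge is far or has $\phi < 0$.

Consequently, if one of the three edges is far or has $\phi < 0$, then the corner receives at least $\min\{2\Lambda_1, \Lambda_1 + \Lambda_2\}$, which is more than $D_0$ by \eqref{eqn:Crude}.
Otherwise it receives $D$, and $D \ge D_0$ by Proposition \ref{prop:Corner}.
This proves $S \ge 30\tau$.

In the case of equality all corners have the angles $(\frac\pi5, \frac\pi5, \frac{3\pi}{10})$.
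Then every triangle of $T$ has the angle $\frac{2\pi}5$ at the vertex of degree $5$ and two right angles.
Hence the $p_i$ are two poles and the vertices of a regular pentagon on the equator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hepta}]
By Lemma \ref{lem:Reduction} and Propositions \ref{prop:NoTriangles} and \ref{prop:PrismType}, the prism $\Pi_5$ is, up to congruence, the only circumscribed polyhedron of least area with at most seven faces.
The first part of Lemma \ref{lem:Reduction} then gives $S^3/V^2 \ge 9 \cdot 30\tau$ together with the equality case.
\end{proof}

\section{Prisms with more than five sides}
\label{sec:Prisms}

\subsection{Tilting the lateral faces}
Let $k \ge 6$, put $t = \tan\frac\pi{k}$, and let $u_j \in \mathbb{R}^2$, $j \in \mathbb{Z}/k\mathbb{Z}$, be the unit normals to the sides of a regular $k$-gon.
The area of a convex $k$-gon with the normals $u_j$ and the support numbers $x_j$ is the quadratic form
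\[
Q(x) = \frac14 \sum_j \left( t\,(x_j + x_{j+1})^2 - \frac{(x_j - x_{j+1})^2}{t} \right).
\]
For $s \in \mathbb{R}^k$ consider the circumscribed polyhedron
\[
P(s) = \{(y, z) \in \mathbb{R}^2 \times [-1,1] \mid \langle y, u_j \rangle \le \cosh s_j - z\sinh s_j \text{ for all } j\}.
\]
One has $P(0) = \Pi_k$.
The side lengths of the horizontal sections are affine functions of $z$ as long as they are positive.
Hence $P(s)$ has the combinatorial type of $\Pi_k$ whenever both bases, whose support numbers are $e^{\pm s_j}$, have $k$ sides.
In this case integration over $z$ gives
\begin{equation}
\label{eqn:Tilt}
S(P(s)) = 3V(P(s)) = 6\,Q(\cosh s) + 2\,Q(\sinh s).
\end{equation}

\begin{lemma}
\label{lem:Seven}
For $k \ge 7$ there are arbitrarily small $s$ with $S(P(s)) < S(\Pi_k)$.
\end{lemma}
\begin{proof}
Put $s_j = \epsilon\cos 2j\omega$ with $\omega = \frac\pi{k} \lfloor \frac{k}2 \rfloor$.
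Then \eqref{eqn:Tilt} becomes
\[
S(P(s)) = 6kt + \frac2t \big( 3t^2 + t^2\cos^2\omega - \sin^2\omega \big) \sum_j s_j^2 + O(\epsilon^4).
\]
For $k \ge 7$ one has $t^2 < \frac14$ and $\cos^2\omega \le \sin^2\frac\pi{14} < \frac1{20}$, so that the bracket is negative.
\end{proof}

\subsection{The hexagonal prism}
For $k = 6$ the bracket in the above proof vanishes, and a better polyhedron is found far away from $\Pi_6$.

\begin{lemma}
\label{lem:Six}
There is a circumscribed polyhedron of the combinatorial type of $\Pi_6$ whose area is less than $S(\Pi_6)$.
\end{lemma}
\begin{proof}
Denote by $P_\sigma$ the polyhedron $P(s)$ with $s_j = (-1)^j\sigma$.
Its bases are hexagons for $0 \le \sigma < \sigma_0 = \frac12\log 2$.
Due to $t^2 = \frac13$, formula \eqref{eqn:Tilt} gives
\[
S(P_\sigma) = 36t\cosh^2\sigma - \frac{12}{t}\sinh^2\sigma = 36t = S(\Pi_6)
\]
for all these $\sigma$.
As $\tanh\sigma_0 = \frac13$, the limit $P_{\sigma_0}$ is the regular octahedron.

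Near this octahedron the volume is a $C^2$ function of the eight normals.
Indeed, its first derivatives are the integrals \eqref{eqn:FirstVar}.
Each face is cut out of its plane by lines that depend smoothly on the normals.
These lines are pairwise distinct, because no line lies in three tangent planes of the sphere.
The derivatives of the integrals \eqref{eqn:FirstVar} are therefore given by integrals over the faces and their sides, and they remain continuous when some of the sides shrink to points.

View the octahedron as the intersection of two square cones with a common axis, and rotate one of the cones about the axis by a small angle $\eta > 0$.
After scaling, the section at height $\zeta \in [-1,1]$ is the intersection of two concentric squares with inradii $1 \pm \zeta$, one of which is rotated by $\eta$.
No section gains area.
For $|\zeta| \le \eta/4$, a vertex of the smaller square lies beyond a side of the larger one by the distance
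\[
(1-|\zeta|)(\cos\eta + \sin\eta) - (1+|\zeta|) \ge \frac\eta3.
\]
Thus the section loses a triangle of area at least $(\eta/3)^2/\sin 2\eta \ge \eta/18$.
It follows that the volume drops by at least a constant times $\eta^2$.
Being an even function of $\eta$, it has a negative second derivative at $\eta = 0$.

Apply the same rotation to the corresponding four normals of $P_\sigma$, where $\sigma < \sigma_0$ is close to $\sigma_0$.
By continuity the second derivative of the volume is still negative, so that the volume becomes smaller for some arbitrarily small values of $\eta$.
Since $P_\sigma$ is simple, its combinatorial type does not change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Prisms}]
For $k = 3, 4, 5$ the prism $\Pi_k$ is the best among all convex polyhedra with $k+2$ faces, by \cite{Sucksdorff1857}, Theorem \ref{thm:Goldberg}, and Theorem \ref{thm:Hepta}, respectively.
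The isoperimetric quotient of a circumscribed polyhedron is $9S$, so for $k \ge 6$ Lemmas \ref{lem:Seven} and \ref{lem:Six} provide better polyhedra of the same type.
\end{proof}

\end{document}
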